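\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liel}{\mathfrak{l}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem*{Lem*}{Lemma}
\newtheorem{QN}{Question}

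\title{\bf Nilpotent Lie algebras with a prescribed number of rational forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The commensurability classes of lattices in a simply connected nilpotent Lie group correspond to the rational forms of its Lie algebra. In the families where these forms have been counted, their number is $0$, $1$ or infinite, and it has been asked whether anything else can happen. We prove that every positive integer occurs, already for Lie algebras of nilpotency class two. The main theorem uses Galois descent to realize any algebraic torus over $\Q$, up to factors with trivial first cohomology, as the group of graded automorphisms of a rational Lie algebra. It follows that for every $n$ some quasi-isometry class of finitely generated groups splits into exactly $n$ commensurability classes. These classes are represented by groups with isomorphic profinite completions, each the fundamental group of a nilmanifold with an Anosov diffeomorphism.
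\end{abstract}

By the work of Mal'cev \cite{malcev}, a simply connected nilpotent Lie group contains a lattice exactly when its Lie algebra has a rational form, and two lattices are commensurable exactly when they determine isomorphic rational forms. A basic invariant of such a group is therefore the number of rational forms of its Lie algebra. For abelian and Heisenberg Lie algebras this number is $1$. For the sum of two $3$-dimensional Heisenberg algebras it is infinite, and from dimension $7$ on it can be $0$.

Rational forms have been classified for Lie algebras of small dimension and for several infinite families, see \cite{gss,lauret,semenov}. The closest earlier work is that of J.~Der\'e and T.~Witdouck \cite{dw}. They classify the forms of all nilpotent Lie algebras associated to graphs, prove that such an algebra has either one or infinitely many rational forms, and raise the question whether finite values larger than $1$ occur for other Lie algebras. Over $\C$ one can obtain such values from the existence of several real forms: the simple Lie algebra of type $G_2$ has two rational forms, one in each of its real forms. This gives nothing for a fixed real Lie algebra, which is the case that matters for lattices.

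In this paper we settle the question. For all $n \geq 2$ and $c \geq 2$ we construct a real nilpotent Lie algebra of class $c$ with exactly $n$ rational forms. Combined with theorems of Gromov and Pansu, the case $c=2$ gives a finitely generated group whose quasi-isometry class consists of exactly $n$ commensurability classes. We know of no earlier example of a quasi-isometry class for which this number is finite and larger than $1$.

The construction starts from the method by which Der\'e \cite{dere} produces Anosov Lie algebras. One writes down a Lie algebra over a Galois extension $E$ of $\Q$ on a basis of weight vectors, lets the Galois group permute this basis, and obtains by descent a rational form together with all the diagonal automorphisms compatible with the permutation. In \cite{dere}, and in later applications such as \cite{dv}, the permutations are automorphisms of the Lie algebra. Such symmetries tend to force infinitely many forms (Lemma \ref{finiteorder}). We therefore let the Galois group conjugate the structure constants as well, and choose these so that no permutation survives as an automorphism. What is left is a torus, which we can prescribe, and whose Galois cohomology counts the forms.

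Two other ingredients have predecessors. Bryant and Groves \cite{bg} showed that every linear algebraic group is induced by the automorphism group of a nilpotent Lie algebra on its abelianization. Their algebras have no bound on the class, whereas our main theorem treats tori in class two and also yields Anosov automorphisms. The torus we feed into it comes from a classical computation in class field theory, that of the Galois invariant Brauer classes of $E$ which do not come from $\Q$, see \cite[Section 11.4]{tate}.

The paper has three sections. The first one fixes the terminology, formulates the questions and recalls how forms are counted by Galois cohomology. The second contains the construction and the main theorem. In the third we answer the questions and give a criterion for the number of forms to be finite when the automorphism group is connected. The number fields we need are constructed in the Appendix.

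\section{Lattices and rational forms}
\label{prelim}

All vector spaces and Lie algebras are finite dimensional, and all fields have characteristic zero. A superscript indicates the field of scalars, so that $\lien^F = F \otimes_\Q \lien^\Q$ for a rational Lie algebra $\lien^\Q$.

\begin{Def}
A \emph{rational form} of a Lie algebra $\lien^F$ is a rational Lie algebra $\liem^\Q$ with $\liem^F \cong \lien^F$. We write $r(\lien^F)$ for the number of isomorphism classes of rational forms of $\lien^F$.
\end{Def}

Two groups are called \emph{commensurable} if they have isomorphic subgroups of finite index. Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\lien^\R$. The rational span of the logarithms of a lattice in $N$ is a rational form of $\lien^\R$, and this gives a bijection between commensurability classes of lattices and isomorphism classes of rational forms \cite{malcev}. The problem coming from \cite{dw} can thus be read either for Lie algebras or for lattices.

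\begin{QN}
\label{q1}
Is there a real nilpotent Lie algebra $\lien^\R$ with $1 < r(\lien^\R) < \infty$? If so, which values occur?
\end{QN}

\noindent All lattices in $N$ are cocompact and hence quasi-isometric to each other. This suggests a second question, in which no Lie group is mentioned.

\begin{QN}
\label{q2}
Given $n \geq 2$, is there a quasi-isometry class of finitely generated groups which consists of exactly $n$ commensurability classes?
\end{QN}

\noindent Both questions are answered in Section \ref{conseq}. The examples have a further dynamical property. A rational Lie algebra is called \emph{Anosov} if it has an automorphism whose eigenvalues are algebraic units of absolute value different from $1$. If the rational form determined by a lattice $\Gamma \subseteq N$ is Anosov, then the nilmanifold $\Gamma \backslash N$ admits an Anosov diffeomorphism, see \cite[Corollary 3.5]{dekimpe}.

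\smallskip

Two rational Lie algebras which are isomorphic over some field are isomorphic over $\Qbar$, by the Nullstellensatz. Hence, if $G$ is the algebraic group of automorphisms of $\lien^\Q$, the general theory of forms \cite[Chapter III, Section 1]{serre} gives
\begin{equation}
\label{count}
r(\lien^\C) = \# H^1(\Q,G), \qquad r(\lien^\R) = \# \ker\big(H^1(\Q,G) \to H^1(\R,G)\big).
\end{equation}
If $G'$ is the quotient of $G$ by a unipotent normal subgroup, then $H^1(F,G) \to H^1(F,G')$ is bijective for every field $F \supseteq \Q$, see \cite[Lemme 1.13]{sansuc}.

In class two there is a more concrete description. For a vector space $V$ and a subspace $U \subseteq \Lambda^2 V$, let
$$\liel(V,U) = V \oplus \Lambda^2 V / U$$
be the Lie algebra in which the second summand is central and $[v,w]$ is the class of $v \wedge w$ for $v,w \in V$. Every Lie algebra $\lien$ of class at most two has this shape, with $V = \lien/[\lien,\lien]$ and $U$ the kernel of the bracket $\Lambda^2 V \to [\lien,\lien]$. So isomorphism classes of such Lie algebras are the same as isomorphism classes of pairs $(V,U)$, over any field. The group
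$$\Stab(U) = \{ g \in \GL(V) \mid (\Lambda^2 g)(U) = U \}$$
is the group of graded automorphisms of $\liel(V,U)$, and $H^1(F,\Stab(U))$ classifies the forms of $\liel(V,U)$ over $F$. The rational form given by a cocycle $z$ is $\liel(V_z,U_z)$, where $V_z$ and $U_z$ consist of the vectors in $V^{\Qbar}$ and $U^{\Qbar}$ fixed by all maps $v \mapsto z_\sigma(\sigma v)$.

\smallskip

The following standard observation shows what has to be avoided in an answer to Question \ref{q1}.

\begin{Lem}
\label{finiteorder}
If $\lien^\Q$ has an automorphism $g$ of finite order which is not in the identity component $G^0$ of $G$, then $r(\lien^\R) = \infty$.
\end{Lem}

\begin{proof}
Let $d$ be the order of $g$. Consider the primes $p \equiv 1 \bmod 2d$ for which the inertia groups at $p$ act trivially on the finite group $(G/G^0)(\Qbar)$. The subfield of degree $d$ of the $p$-th cyclotomic field is real, and defines a surjection $z_p: \Gal(\Qbar/\Q) \to \langle g \rangle$. This is a cocycle in $G$ which is trivial over $\R$. Its image in $H^1(\Q,G/G^0)$ is non-trivial on inertia at $p$ and trivial on inertia at all other primes. So the classes of the $z_p$ are pairwise distinct.
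\end{proof}

\section{Construction of Lie algebras from tori}
\label{con}

Throughout this section $E \subseteq \Qbar$ is a finite Galois extension of $\Q$ of degree at least $4$, with Galois group $\Delta$. We fix an algebraic torus $T$ over $\Q$ which splits over $E$, and write $X$ for its character group. Thus $X$ is a free abelian group of finite rank with an action of $\Delta$, and $T(\Qbar) = \Hom(X,\Qbar^*)$ with the Galois action $\chi \mapsto \sigma \chi \sigma^{-1}$. We write $P$ for the Weil restriction of $\Gm$ from $E$ to $\Q$. Its character group is $\Z[\Delta]$, and $H^1(F,P) = 0$ for all fields $F \supseteq \Q$ by Shapiro's lemma and Hilbert's Theorem 90.

Our aim is a pair $(V,U)$ for which $\Stab(U)$ is the product of $T$ with copies of $\Gm$ and $P$. The space $U$ will have two parts. The first forces every element of $\Stab(U)$ to permute the coordinate axes. The second rules out all non-trivial permutations and cuts the diagonal matrices down to the desired torus.

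\subsection{Choice of the indices and the structure constants}

We begin with the descent statement. It is classical, and it is the case of permutation representations of the construction in \cite[Section 2]{dere}.

\begin{Lem}
\label{descent}
Let $\Delta$ act on a finite set $I$, and on the vector space $V^E$ with basis $(e_i)_{i \in I}$ by
$$\sigma\Big(\sum_{i} t_i e_i\Big) = \sum_{i} \sigma(t_i) e_{\sigma i}.$$
\begin{enumerate}[(i)]
\item The fixed vectors form a rational subspace $V^\Q$ with $E \otimes_\Q V^\Q = V^E$. In particular they are Zariski dense in $V^E$.
\item Every $\Delta$-stable subspace of $\Lambda^2 V^E$ is spanned by a subspace of $\Lambda^2 V^\Q$.
\item A diagonal map $e_i \mapsto t_i e_i$ with $t_i \in E$ preserves $V^\Q$ if and only if $\sigma(t_i) = t_{\sigma i}$ for all $\sigma$ and $i$.
\end{enumerate}
\end{Lem}

\begin{proof}
An $E$-vector space with a semilinear action of $\Delta$ has a basis of fixed vectors, because $H^1(\Delta,\GL_k(E))$ is trivial. This gives (i) and (ii). A linear map preserves $V^\Q$ exactly when it commutes with the action, which gives (iii).
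\end{proof}

Next we encode the lattice $X$ in the additive relations of a finite set. Choose a finite $\Delta$-stable generating set $B$ of $X$ with $0 \in B$ and $B = -B$. The kernel of the natural map $\Z^B \to X$ is finitely generated and contains the elements $[b] + [-b]$. So there is an integer $\ell \geq 2$ such that this kernel is generated by elements of the form $[b_1] + \ldots + [b_k]$ with $k \leq \ell$. Let $B_\ell$ be the set of all sums of $\ell$ elements of $B$, and put
$$S = B_\ell \times \Delta \subseteq X \oplus \Z[\Delta].$$
Sums of elements of $S$ are taken in $X \oplus \Z[\Delta]$. The group $\Delta$ acts freely on $S$ by $\sigma(x,\delta) = (\sigma x, \sigma\delta)$, and $|S| \geq 4$.

\begin{Lem}
\label{additive}
Let $\lambda, \mu: S \to \Qbar^*$ be two maps. The product $\lambda(a)\mu(b)$ depends only on $a+b$ if and only if
$$\lambda(x,\delta) = \chi(x) t_\delta, \qquad \mu(x,\delta) = \kappa \chi(x) t_\delta$$
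for some $\chi \in \Hom(X,\Qbar^*)$, $(t_\delta) \in (\Qbar^*)^\Delta$ and $\kappa \in \Qbar^*$. These data are unique.
\end{Lem}

\begin{proof}
Sufficiency and uniqueness are clear. Assume that $\lambda(a)\mu(b)$ depends only on $a+b$. From $a + b = b + a$ we see that $\mu/\lambda$ is a constant $\kappa$, so $\lambda(a)\lambda(b)$ also depends only on $a+b$. Put $t_\delta = \lambda(0,\delta)$. The relation $(x,\delta) + (0,\epsilon) = (0,\delta) + (x,\epsilon)$ shows that $\varphi(x) = \lambda(x,\delta)/t_\delta$ is independent of $\delta$. The relation $(x,\delta) + (y,\delta) = (x+y,\delta) + (0,\delta)$ shows that $\varphi(x+y) = \varphi(x)\varphi(y)$ whenever $x$, $y$ and $x+y$ lie in $B_\ell$.

Let $\psi: \Z^B \to \Qbar^*$ be the homomorphism with $\psi([b]) = \varphi(b)$. By induction on $k$,
$$\psi([b_1] + \ldots + [b_k]) = \varphi(b_1 + \ldots + b_k) \qquad \text{for } k \leq \ell.$$
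Since $\varphi(0) = 1$, the choice of $\ell$ implies that $\psi$ factors through a homomorphism $\chi$ on $X$. The same formula shows that $\chi$ extends $\varphi$.
\end{proof}

An \emph{oriented triangle} in $S$ is an ordered triple of distinct elements, taken up to cyclic rotation. For a map $\omega: S \times S \to E^*$ and an oriented triangle $(a,b,d)$, put
$$J(a,b,d) = \frac{\omega(a,b)\,\omega(b,d)\,\omega(d,a)}{\omega(b,a)\,\omega(d,b)\,\omega(a,d)}.$$

\begin{Lem}
\label{constants}
There is a map $\omega: S \times S \to E^*$ with $\sigma(\omega(a,b)) = \omega(\sigma a,\sigma b)$ for all $\sigma \in \Delta$, such that $J$ takes different values on different oriented triangles.
\end{Lem}

\begin{proof}
Different oriented triangles give different Laurent monomials in the variables $\omega(a,b)$. So the maps with non-zero values for which $J$ is injective form a non-empty Zariski open subset of $E^{S \times S}$. By Lemma \ref{descent}(i), applied to $I = S \times S$, it contains a fixed vector.
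\end{proof}

We fix such a map $\omega$ for the rest of the section.

\subsection{Construction of the Lie algebra and its automorphisms}

Take an integer $m > |S|^2$, and let $V^E$ have the basis $e_{a,j}$ with $a \in S$ and $j \in \Z/m\Z$. We think of the basis vectors as the vertices of $|S|$ disjoint cycles of length $m$, with \emph{cycle edges} $\{e_{a,j},e_{a,j+1}\}$. The vertices
$$x_a = e_{a,0}, \qquad y_a = e_{a,3}$$
are called \emph{marked}. Since $m > 16$, every cycle edge has an unmarked endpoint, and every unmarked vertex has at most one marked neighbour on its cycle. The \emph{support} of an element of $\Lambda^2 V$ is the graph whose edges are the pairs of basis vectors that occur in it with a non-zero coefficient.

Let $\Sigma$ be the set of elements $s$ which can be written as $s = a+b$ for at least two ordered pairs $(a,b) \in S \times S$. It contains $a + b$ whenever $a \neq b$. For $s \in \Sigma$ we put
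$$u_s = \sum_{a+b=s} \omega(a,b)\, x_a \wedge y_b.$$
The support of $u_s$ consists of at least two edges, no two of which share a vertex. The supports of different $u_s$ have no edge in common and contain no cycle edge. Define
$$U_0 = \spn \{ e_{a,j} \wedge e_{a,j+1} \mid a \in S,\ j \in \Z/m\Z \}, \qquad U_1 = \spn \{ u_s \mid s \in \Sigma \}, \qquad U^E = U_0 \oplus U_1.$$
Note that $\dim U_1 \leq |S|^2 < m$. The relations $U_0$ alone would define a Lie algebra associated to a graph, in the sense of Dani and Mainkar \cite{dm}.

Let $\Delta$ act on $V^E$ as in Lemma \ref{descent}, with $\sigma e_{a,j} = e_{\sigma a,j}$. This action preserves $U_0$, and $\sigma(u_s) = u_{\sigma s}$ by the choice of $\omega$. So the pair $(V^E,U^E)$ descends to a pair $(V^\Q,U^\Q)$. We compute its stabilizer over $\Qbar$, and omit the superscript while doing so.

\smallskip

The first step is to find the decomposable elements of $U$, that is, those of the form $v \wedge w$. The planes
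$$W_{a,j} = \spn\{ e_{a,j-1} \wedge e_{a,j},\ e_{a,j} \wedge e_{a,j+1} \} \subseteq U_0$$
consist of such elements.

\begin{Lem}
\label{decomposable}
Every decomposable element of $U$ lies in $U_1$ or in one of the planes $W_{a,j}$.
\end{Lem}

\begin{proof}
The coefficients of a decomposable element $u$ satisfy the Pl\"ucker relations
$$u_{pq}u_{p'q'} - u_{pp'}u_{qq'} + u_{pq'}u_{qp'} = 0.$$
Hence any two disjoint edges in the support of $u$ are opposite sides of a $4$-cycle in the support.

Write $u = u' + u''$ with $u' \in U_0$ and $u'' \in U_1$, and suppose that both terms are non-zero. Take an edge $\{p,q\}$ in the support of $u'$ with $p$ unmarked. All edges at $p$ in the support of $u$ are cycle edges. An edge in the support of $u''$ does not contain $p$. It either contains $q$, or it is disjoint from $\{p,q\}$ and then one of its endpoints is joined to $p$. In both cases it contains a marked neighbour of $p$ on its cycle. There is at most one such neighbour, whereas the support of $u''$ has two disjoint edges. This is a contradiction.

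It remains to treat $u \in U_0$. The union of the cycles has no $4$-cycles, so any two edges in the support of $u$ meet. It has no triangles either, so these edges have a common vertex $e_{a,j}$, and $u \in W_{a,j}$.
\end{proof}

\begin{Prop}
\label{stabilizer}
The group $\Stab(U)$ consists of the invertible diagonal maps $g$ whose entries $\lambda(a)$ at $x_a$ and $\mu(b)$ at $y_b$ are such that $\lambda(a)\mu(b)$ depends only on $a+b$.
\end{Prop}

\begin{proof}
A diagonal map preserves $U_0$. It preserves $U$ exactly when every $u_s$ is an eigenvector, which is the stated condition. So we have to show that each $g \in \Stab(U)$ is diagonal.

\smallskip

Let $D \subseteq \mathbb{P}(U)$ be the closed set of decomposable elements. By Lemma \ref{decomposable}, it is the disjoint union of $D \cap \mathbb{P}(U_1)$ and the polygons of lines
$$\Pi_a = \bigcup_{j} \mathbb{P}(W_{a,j}), \qquad a \in S.$$
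Each $\Pi_a$ is a connected component of $D$ which spans a subspace of $U$ of dimension $m$. The other components span subspaces of dimension at most $\dim U_1 < m$. So $g$ permutes the $\Pi_a$, and hence the planes $W_{a,j}$, which correspond to their irreducible components. The axis spanned by $e_{a,j}$ is the set of $v \in V$ with $v \wedge W_{a,j} = 0$. It follows that $g$ permutes the coordinate axes. Let $\pi$ be the resulting permutation of the vertices.

Since $g$ preserves $U_0$, the sum of the $W_{a,j}$, the permutation $\pi$ is an automorphism of the union of the cycles. Therefore $g$ also preserves $U_1$, which is the set of elements of $U$ whose support has no cycle edge. Up to scalars, the $u_s$ are the non-zero elements of $U_1$ of minimal support. So $g u_s = \nu(s) u_{s'}$ for some permutation $s \mapsto s'$ of $\Sigma$ and some scalars $\nu(s) \neq 0$.

The union of the supports of the $u_s$ is a bipartite graph on the marked vertices. It contains the edge $\{x_a,y_b\}$ for all $a \neq b$, so it is connected, and $\pi$ either preserves or exchanges its two sides. Moreover $\pi$ maps cycles to cycles. Thus there are a permutation $\theta$ of $S$ and maps $\lambda, \mu: S \to \Qbar^*$ such that one of the following holds for all $a \in S$:
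\begin{enumerate}[(a)]
\item $g x_a = \lambda(a) x_{\theta a}$ and $g y_a = \mu(a) y_{\theta a}$;
\item $g x_a = \lambda(a) y_{\theta a}$ and $g y_a = \mu(a) x_{\theta a}$.
\end{enumerate}
Comparing coefficients in $g u_s = \nu(s) u_{s'}$, we find for $a \neq b$ that
$$\lambda(a)\mu(b)\,\omega(a,b) = \begin{cases} \phantom{-}\nu(a+b)\,\omega(\theta a,\theta b) & \text{in case (a),} \\ -\nu(a+b)\,\omega(\theta b,\theta a) & \text{in case (b).} \end{cases}$$
When we substitute this into $J$, the signs and all values of $\lambda$, $\mu$ and $\nu$ cancel. For every oriented triangle we obtain
$$J(a,b,d) = J(\theta a,\theta b,\theta d) \quad \text{in case (a)}, \qquad J(a,b,d) = J(\theta a,\theta d,\theta b) \quad \text{in case (b)}.$$
By Lemma \ref{constants}, $\theta$ maps every $3$-element subset of $S$ to itself. As $|S| \geq 4$, it is the identity. Case (b) would then give $J(a,b,d) = J(a,d,b)$, which Lemma \ref{constants} excludes.

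So $\pi$ fixes the vertices $0$ and $3$ of every cycle. Since $m > 6$, it is the identity and $g$ is diagonal.
\end{proof}

We can now state the main theorem.

\begin{Thm}
\label{main}
Let $E$ be a finite Galois extension of $\Q$ of degree at least $4$, and let $T$ be a torus over $\Q$ which splits over $E$. There is a rational Lie algebra $\lien^\Q = \liel(V^\Q,U^\Q)$ of class two such that
$$\Stab(U^\Q) \cong T \times \Gm \times P^k$$
as algebraic groups over $\Q$, for some $k \geq 1$. Consequently, for every field $F \supseteq \Q$ the forms of $\lien^F$ over $F$ are classified by $H^1(F,T)$, compatibly with extension of $F$.

If $E$ is real, then all rational forms of $\lien^\C$ are Anosov.
\end{Thm}

\begin{proof}
Take the pair constructed above. By Proposition \ref{stabilizer} and Lemma \ref{additive}, an element of $\Stab(U)(\Qbar)$ is given by the data $\chi$, $(t_\delta)$ and $\kappa$, together with arbitrary non-zero entries $g_{a,j}$ at the unmarked vertices. This identifies $\Stab(U)$ with a torus over $\Qbar$.

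For $\sigma \in \Gal(\Qbar/\Q)$, the conjugate under $\sigma$ of a diagonal map with entries $g_{a,j}$ has the entry $\sigma(g_{a,j})$ at $e_{\sigma a,j}$. So $\chi$ is replaced by $\sigma\chi\sigma^{-1}$ and $\kappa$ by $\sigma(\kappa)$, and these account for the factors $T$ and $\Gm$. The family $(t_\delta)$ accounts for a factor $P$. So does each orbit of unmarked vertices, because $\Delta$ acts freely on $S$. This proves the isomorphism. The statement on forms follows, since $H^1(F,\Gm)$ and $H^1(F,P)$ vanish.

\smallskip

Now let $E$ be real. By Dirichlet's unit theorem, $E$ contains a unit $\eta > 1$ with $|\delta(\eta)| < 1$ for all $\delta \neq 1$, see \cite[Appendix]{dere}. As in \cite{dere}, we use its conjugates as eigenvalues and define
$$f(e_{a,j}) = \delta(\eta)\, e_{a,j} \qquad \text{for } a = (x,\delta).$$
This is the element of $\Stab(U)$ with $\chi = 1$, $\kappa = 1$ and $t_\delta = \delta(\eta)$, and it is defined over $\Q$ by Lemma \ref{descent}(iii). Every rational form of $\lien^\C$ is $\liel(V_z,U_z)$ for a cocycle $z$ with values in the commutative group $\Stab(U)(\Qbar)$. The map $f$ commutes with the Galois action and with every $z_\sigma$. Hence it preserves $V_z$ and $U_z$, and induces an automorphism of $\liel(V_z,U_z)$.

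The eigenvalues of this automorphism are among the units $\delta(\eta)$ and $\delta(\eta)\epsilon(\eta)$ with $\delta,\epsilon \in \Delta$. We have $|\delta(\eta)| \neq 1$ and $\eta^2 > 1$, and $|\delta(\eta)\epsilon(\eta)| < 1$ if $\delta,\epsilon \neq 1$. Finally, for $\delta \neq 1$,
$$|\eta\,\delta(\eta)| = \prod_{\epsilon \neq 1,\delta} |\epsilon(\eta)|^{-1} > 1.$$
So $\liel(V_z,U_z)$ is Anosov.
\end{proof}

\section{Consequences of Theorem \ref{main}}
\label{conseq}

Theorem \ref{main} turns Question \ref{q1} into a question about tori. We first answer it, then pass to finitely generated groups, and finally explain why a non-cyclic Galois group had to appear.

\subsection{Lie algebras with exactly $n$ rational forms}

Fix $n \geq 2$. For a Galois extension $E$ of $\Q$ and a place $v$ of $\Q$, let $d_v$ be the local degree of $E$ at $v$. By the Appendix, we can choose $E$ real, with $\Delta \cong (\Z/n\Z)^2$, and such that the least common multiple of the $d_v$ is $n$.

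Let $\sigma$ and $\tau$ generate $\Delta$. The group $\Delta$ acts on the torus $P$, whose points over a $\Q$-algebra $A$ are $(E \otimes A)^*$, through its action on $E$. The homomorphism
$$P \to P \times P, \qquad z \mapsto \big(\sigma(z)/z,\ \tau(z)/z\big)$$
has kernel $\Gm$. Let $T$ be its cokernel, which is a torus split by $E$.

\begin{Prop}
\label{torus}
The group $H^1(\Q,T)$ is cyclic of order $n$, and $H^1(\Q_v,T) = 0$ for every place $v$.
\end{Prop}

\begin{proof}
Since $E$ is real, $T$ splits over $\R$ and $H^1(\R,T) = 0$. Let $F$ be $\Q$ or $\Q_p$. Then $H^3(F,\Gm) = 0$, by \cite[Section 11.4]{tate} and \cite[Chapter II, Section 5.3]{serre} respectively. By Shapiro's lemma $H^2(F,P) = \Br(E \otimes F)$. So the sequence $1 \to \Gm \to P \to P/\Gm \to 1$ gives
$$H^2(F,P/\Gm) = \Br(E \otimes F)/\im \Br(F).$$
Since $H^1(F,P \times P) = 0$, the sequence $1 \to P/\Gm \to P \times P \to T \to 1$ identifies $H^1(F,T)$ with the kernel of $H^2(F,P/\Gm) \to \Br(E \otimes F)^2$. This map sends the class of $\beta$ to $(\sigma\beta - \beta, \tau\beta - \beta)$. Therefore
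\begin{equation}
\label{brauer}
H^1(F,T) \cong \Br(E \otimes F)^\Delta / \im \Br(F).
\end{equation}

We identify local Brauer groups with subgroups of $\Q/\Z$ by their invariants. An element of $\Br(E \otimes \Q_v) = \bigoplus_{w \mid v} \Br(E_w)$ is fixed by $\Delta$ exactly when its $n^2/d_v$ invariants are equal. Restriction sends $j \in \Br(\Q_v)$ to the element with all invariants equal to $d_v j$. So it is onto $\Br(E \otimes \Q_v)^\Delta$, because $\Q/\Z$ is divisible and $d_\infty = 1$. By \eqref{brauer}, $H^1(\Q_p,T) = 0$.

\smallskip

For the global statement, consider the surjective restriction map
$$\rho: \bigoplus_v \Br(\Q_v) \to \Big( \bigoplus_w \Br(E_w) \Big)^\Delta.$$
The Brauer group of a number field consists of the families of local classes whose invariants have sum zero. The invariants of $\rho((j_v))$ have sum $n^2 \sum_v j_v$. So the preimage of $\Br(E)^\Delta$ under $\rho$ is given by $n^2 \sum_v j_v = 0$, and the preimage of $\im \Br(\Q)$ is $\Br(\Q) + \ker \rho$. The map $(j_v) \mapsto \sum_v j_v$ is onto $\Q/\Z$ and has kernel $\Br(\Q)$. It sends the first preimage onto $n^{-2}\Z/\Z$. It sends the second onto the subgroup generated by the $1/d_v$, which is $n^{-1}\Z/\Z$. By \eqref{brauer},
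\[
H^1(\Q,T) \cong n^{-2}\Z / n^{-1}\Z \cong \Z/n\Z. \qedhere
\]
\end{proof}

The answer to Question \ref{q1} follows.

\begin{Thm}
\label{forms}
For all $n \geq 2$ and $c \geq 2$ there is a nilpotent rational Lie algebra $\lien^\Q$ of class $c$ with
$$r(\lien^\R) = r(\lien^\C) = n.$$
Its $n$ forms are isomorphic over every completion of $\Q$. For $c = 2$ one can arrange that all of them are Anosov.
\end{Thm}

\begin{proof}
Let $(V^\Q,U^\Q)$ be the pair which Theorem \ref{main} associates to the torus of Proposition \ref{torus}. For $c = 2$ we take $\lien^\Q = \liel(V^\Q,U^\Q)$. The rational forms of $\lien^\C$ correspond to the $n$ elements of $H^1(\Q,T)$, and they are Anosov. They become isomorphic over each $\Q_v$, and in particular over $\R$, since $H^1(\Q_v,T) = 0$.

For $c > 2$, let $\lien^\Q$ be the quotient of the free nilpotent Lie algebra of class $c$ on $V^\Q$ by the ideal generated by $U^\Q$. Fix $a \in S$. The projection of $V^E$ which kills all basis vectors except $e_{a,1}$ and $e_{a,5}$ kills $U^E$. So $\lien^E$ maps onto the free nilpotent Lie algebra of class $c$ on two generators, and has class exactly $c$. The quotient of $\lien^\Q$ by the third term of its lower central series is $\liel(V^\Q,U^\Q)$. Hence the automorphism group $G$ of $\lien^\Q$ acts on the abelianization through $\Stab(U^\Q)$. Every element of $\Stab(U^\Q)$ extends to a graded automorphism, and the kernel of the action is unipotent. So $H^1(F,G) = H^1(F,T)$ for all $F \supseteq \Q$, and we conclude by \eqref{count}.
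\end{proof}

Together with the known values $0$, $1$ and $\infty$, this determines all possibilities for $r(\lien^\R)$. The examples have large dimension, and we have not tried to reduce it.

\subsection{Commensurability classes in a quasi-isometry class}

In class two the Lie group can be recovered from the large scale geometry of a lattice. This gives the answer to Question \ref{q2}. That non-commensurable groups of class two can have the same finite quotients goes back to Grunewald and Scharlau \cite{gs}; the point of the next theorem is that the list of groups is complete.

\begin{Thm}
\label{qi}
For every $n \geq 2$ there are a simply connected nilpotent Lie group $N$ of class two and lattices $\Gamma_1, \ldots, \Gamma_n$ in $N$ with the following properties.
\begin{enumerate}[(i)]
\item A finitely generated group is quasi-isometric to $\Gamma_1$ if and only if it is commensurable to some $\Gamma_i$, and this index $i$ is unique.
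\item The groups $\Gamma_1, \ldots, \Gamma_n$ have isomorphic profinite completions.
\item Each nilmanifold $\Gamma_i \backslash N$ admits an Anosov diffeomorphism.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\liel(V_i,U_i)$, for $1 \leq i \leq n$, be the rational forms of the Lie algebra $\lien^\R$ of class two from Theorem \ref{forms}. Let $N$ be the corresponding Lie group. For a full $\Z$-lattice $M \subseteq V_i$, let $L(M)$ be the sum of $M$ and the image of $\frac{1}{2}\Lambda^2 M$ in $\Lambda^2 V_i/U_i$. With the product
$$u * v = u + v + \tfrac{1}{2}[u,v]$$
it is a group, isomorphic to a lattice in $N$ with rational form $\liel(V_i,U_i)$. We take $\Gamma_i = L(M_i)$, for lattices $M_i \subseteq V_i$ which are specified below. Whatever the choice, (iii) holds because the forms are Anosov, and the $\Gamma_i$ are quasi-isometric and pairwise non-commensurable.

\smallskip

For (i), let $\Gamma$ be a finitely generated group quasi-isometric to $\Gamma_1$. It has polynomial growth, so by Gromov's theorem \cite{gromov} it has a torsion-free nilpotent subgroup of finite index. This subgroup is a lattice in a simply connected nilpotent Lie group, with Lie algebra $\liem^\R$ say. By Pansu's theorem \cite[Th\'eor\`eme 3]{pansu}, the graded Lie algebras associated to the lower central series of $\liem^\R$ and $\lien^\R$ are isomorphic. In particular $\liem^\R$ has class two. A Lie algebra of class two is isomorphic to its associated graded algebra, so $\liem^\R \cong \lien^\R$. Hence the subgroup determines one of the $n$ rational forms, and $\Gamma$ is commensurable to the corresponding $\Gamma_i$. The converse holds because commensurable groups are quasi-isometric.

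\smallskip

For (ii), note that the sets $kL(M)$ with $k \geq 1$ are normal subgroups of $L(M)$ of finite index, and that their cosets are the additive cosets. Every subgroup of finite index contains one of them, since $ku$ is the $k$-th power of $u$. So the profinite completion of $L(M)$ is the product over all primes $p$ of the groups $(L(M) \otimes \Z_p, *)$. It therefore suffices to choose the $M_i$ such that for each $p$ some isomorphism of pairs $(V_1,U_1) \to (V_i,U_i)$ over $\Q_p$ maps $M_1 \otimes \Z_p$ onto $M_i \otimes \Z_p$.

Start from arbitrary lattices $M_1$ and $M_i$. Using bases of these lattices, the variety $Y$ of isomorphisms of pairs is a closed subvariety of $\GL_d$, where $d = \dim V_1$. It is a torsor under a torus, so it is smooth and geometrically irreducible. By the Lang--Weil estimates and Hensel's lemma, $Y$ has a point in $\GL_d(\Z_p)$ for all but finitely many $p$. For each of the remaining primes, Theorem \ref{forms} provides a point $\varphi_p \in Y(\Q_p)$. We replace $M_i$ by the lattice whose completion is $\varphi_p(M_1 \otimes \Z_p)$ at these primes and is unchanged at all others. This lattice has the required property.
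\end{proof}

\subsection{A criterion for finiteness}

We end by describing when the number of forms is finite, for Lie algebras with a connected automorphism group. Here the Lie algebra need not be nilpotent. The proof is a direct application of known results on Galois cohomology, which we recall first.

Let $G$ be a connected linear algebraic group over $\Q$. Let $M$ be the algebraic fundamental group of its maximal reductive quotient, that is, the cocharacter group of a maximal torus modulo the coroot lattice \cite{borovoi}. The Galois group acts on $M$ through a finite group $\Delta \subseteq \Aut(M)$. We write $\Delta_p$ for a decomposition group at $p$, and $M_C$ for the coinvariants of a subgroup $C \subseteq \Delta$. The following facts hold; for (B) and (C) see also \cite{borovoi}.
\begin{enumerate}[(A)]
\item The sets $H^1(\Q_v,G)$ are finite, and the localization map $H^1(\Q,G) \to \prod_v H^1(\Q_v,G)$ has finite fibres \cite{bs}.
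\item There are bijections $\alpha_p$ from $H^1(\Q_p,G)$ to the torsion subgroup of $M_{\Delta_p}$, preserving base points. A family $(\xi_v)$ of local classes which is trivial at $\infty$ and at almost all primes comes from $H^1(\Q,G)$ if and only if the images of the $\alpha_p(\xi_p)$ in $M_\Delta$ have sum zero \cite[Theorem 1.2 and Proposition 2.6]{kottwitz86}.
\item The kernel of the localization map is in bijection with the dual of the group of everywhere locally trivial classes in $H^1(\Q,\Hom(M,\C^*))$ \cite[Section 4.2]{kottwitz84}.
\end{enumerate}

\begin{Prop}
\label{criterion}
Let $\lien^\Q$ be a rational Lie algebra whose algebraic group of automorphisms $G$ is connected.
\begin{enumerate}[(i)]
\item The number $r(\lien^\R)$ is finite if and only if $M_C$ is torsion-free for every cyclic subgroup $C \subseteq \Delta$.
\item If $\Delta$ is cyclic, then $r(\lien^\R)$ is $1$ or $\infty$.
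\end{enumerate}
\end{Prop}

\begin{proof}
The group $\Delta_p$ is cyclic for almost all $p$. If $M_C$ is torsion-free for all cyclic $C$, then $H^1(\Q_p,G)$ is trivial for almost all $p$ by (B), and $H^1(\Q,G)$ is finite by (A).

Conversely, let $\xi$ be a non-zero torsion element of $M_C$ with $C$ cyclic. By Chebotarev's theorem there are distinct primes $p_1, q_1, p_2, q_2, \ldots$ which all have $C$ as a decomposition group. By (B), for each $i$ there is a global class with invariant $\xi$ at $p_i$ and $-\xi$ at $q_i$, which is trivial at all other places. These classes are distinct and trivial over $\R$. So $r(\lien^\R) = \infty$ by \eqref{count}, which proves (i).

\smallskip

Now let $\Delta$ be cyclic and $r(\lien^\R)$ finite. By (i) and (B), $H^1(\Q_p,G)$ is trivial for every $p$. So $r(\lien^\R)$ is the size of the kernel of the localization map, and by (C) we must show that an everywhere locally trivial class in $H^1(\Q,\Hom(M,\C^*))$ is zero. Over the field cut out by $\Delta$, such a class becomes a homomorphism which vanishes on all decomposition groups, and hence is zero. So the class is inflated from $\Delta$. By Chebotarev's theorem the cyclic group $\Delta$ is itself a decomposition group, so the class vanishes.
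\end{proof}

Thus a Lie algebra with connected automorphism group can answer Question \ref{q1} only if the Galois group acts on $M$ through a non-cyclic group. The group $(\Z/2\Z)^2$ used above for $n = 2$ is the smallest possible one. We do not know whether $r(\lien^\R)$ is infinite whenever $G$ is disconnected; Lemma \ref{finiteorder} covers only part of that case.

\section*{Appendix}

Proposition \ref{torus} relies on a number field whose local degrees are all small compared with its degree. Such fields are well known, and can be found inside cyclotomic fields.

\begin{Lem*}
For every $n \geq 2$ there is a real Galois extension $E$ of $\Q$ with group $(\Z/n\Z)^2$ such that the least common multiple of its local degrees is $n$.
\end{Lem*}

\begin{proof}
For a prime $p \equiv 1 \bmod 2n$, let $E_p$ be the subfield of degree $n$ of $\Q(\zeta_p)$. It is real and cyclic over $\Q$, totally ramified at $p$ and unramified at all other primes. A prime $q \neq p$ splits completely in $E_p$ exactly when it is an $n$-th power modulo $p$.

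Fix such a prime $p$. By Chebotarev's theorem there is a prime $q$ which splits completely in $\Q(\zeta_{2np}, \sqrt[n]{p})$. Then $q \equiv 1 \bmod 2np$, and $p$ is an $n$-th power modulo $q$. So $q$ splits completely in $E_p$, and $p$ splits completely in $E_q$.

The compositum $E = E_p E_q$ is real and has Galois group $(\Z/n\Z)^2$. Its local degree is $n$ at $p$ and at $q$, and it is $1$ at $\infty$. At every other prime $E$ is unramified, so the decomposition group is a cyclic subgroup of $(\Z/n\Z)^2$ and its order divides $n$.
\end{proof}

\end{document}
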